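# Optimal Inapproximability of CX and CUR Matrix Decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** CX and CUR decompositions approximate a matrix by a few of its own columns and rows. Algorithms for them are usually compared with the truncated singular value decomposition (SVD). Much less is known about how closely one can approach the *best* $k$ columns, and even a constant-factor approximation has not been ruled out.

We show that the known guarantees against the SVD are essentially the best that polynomial-time algorithms can offer against the best columns. In the Frobenius norm, for every $\delta>0$, it is NP-hard to approximate the best CX, CUR and cross approximations within factors

$$\sqrt{k-k^\delta},\qquad \sqrt{2k-k^\delta},\qquad k-k^\delta ,$$

respectively. Known algorithms achieve $\sqrt{k+1}$, $\sqrt{2k+2}$ and $k+1$. If $c$ columns are allowed, with $c/k>1$ fixed, the threshold is $\sqrt{c/(c-k)}$. We also obtain sharp bounds in the spectral norm and nearly sharp bounds in entrywise $\ell_p$ norms. Under the Exponential Time Hypothesis, improving any of the Frobenius thresholds by a constant factor requires nearly exhaustive search.

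All of these results come from one reduction. It converts any matrix whose columns approximate it poorly into a hardness result with the same ratio, in all the standard norms at once.

## 1 Introduction

A large data matrix $A$ is often summarized by a few of its columns, or by a few columns and rows. Unlike singular vectors, these are objects the analyst has measured and can interpret. Drineas, Mahoney and Muthukrishnan [DMM08] showed that such a summary can be found efficiently, with Frobenius error at most $(1+\epsilon)\|A-A_k\|_F$, where $A_k$ is the best rank-$k$ approximation. Later work reduced the number of columns and gave examples showing that the resulting bounds are essentially tight.

Those examples say little about the computational problem. Someone who must choose $k$ columns cannot use $A_k$, and wants instead to do nearly as well as the best $k$ columns. In the standard examples every reasonable choice is about equally bad, so choosing well is easy. The examples therefore leave room for much better algorithms. The first two open problems of [DMM08] ask about other matrix norms and about the hardness of choosing columns and rows optimally. To our knowledge, the strongest answers to the second question are NP-completeness [Shi21] and the absence of an approximation scheme under the Unique Games Conjecture [Çiv14].

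This paper determines the approximation thresholds. Its main message is that the SVD, although a weak lower bound on the error of the best columns, is in the worst case as good as any lower bound that can be computed efficiently.

### 1.1 Applications

Our results apply to three common tasks.

- **Feature selection.** Suppose that some $k$ columns have error $\Delta$, and we want error $(1+\epsilon)\Delta$ in the Frobenius norm. The algorithm of [GS12] achieves this with $\lceil\gamma_\epsilon k\rceil$ columns, where $\gamma_\epsilon=(1+\epsilon)^2/(2\epsilon+\epsilon^2)$. For every fixed $\epsilon>0$, no smaller constant works unless P = NP.
- **Kernel approximation.** The trace-norm error of a Nyström approximation to $A^TA$ equals the squared Frobenius error of the same columns of $A$. Hence choosing $k$ landmarks is NP-hard within $k-k^\delta$.
- **Cross approximation.** The quasi-optimality factor $k+1$ of [ZO18, CK20] cannot be improved by a constant factor, even when the comparison is with the best pivots.

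### 1.2 Our Main Results

**Definition 1.** Fix a matrix norm. Let $C$ range over matrices of at most $c$ columns of $A$, and $R$ over matrices of at most $r$ rows. Put

$$\mathrm{cx}_c(A)=\min_{C,X}\|A-CX\|,\qquad \mathrm{cur}_{c,r}(A)=\min_{C,U,R}\|A-CUR\|.$$

Let $\mathrm{cross}_k(A)$ be the minimum of $\|A-CW^{-1}R\|$ over all choices of $k$ columns and $k$ rows whose intersection $W$ is invertible.

Clearly $\mathrm{cx}_k\le \mathrm{cur}_{k,k}\le \mathrm{cross}_k$.

**Definition 2.** A factor $f$ is *NP-hard for CX with $c$ columns* if, given a rational matrix $A$, an integer $k$ and a rational $\Delta>0$, it is NP-hard to distinguish

$$\mathrm{cross}_k(A)\le\Delta\qquad\text{from}\qquad \mathrm{cx}_c(A)>f\Delta .$$

For CUR and for cross approximation, replace $\mathrm{cx}_c$ by $\mathrm{cur}_{k,k}$ and by $\mathrm{cross}_k$.

The first alternative is the strongest of the three possible promises. In particular, hardness for CX with $c$ columns also applies to CUR decompositions with $c$ columns and any number of rows. Throughout, $n$ is the number of columns of the matrix under discussion.

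Our first result concerns exactly $k$ columns.

**Theorem 1.** *For every $\delta\in(0,1)$, the following factors are NP-hard.*

1. *$\sqrt{k-k^\delta}$ for CX with $k$ columns, in the Frobenius norm and in every other Schatten norm.*
2. *$\sqrt{2k-k^\delta}$ for CUR, and $k-k^\delta$ for cross approximation, in the Frobenius norm.*
3. *$(1-\delta)\sqrt n$ for CX with $k$ columns in the spectral norm, even when $k\le n^\delta$.*

Our second result allows more than $k$ columns.

**Theorem 2.** *The following factors are NP-hard for CX with $c$ columns.*

1. *Let $c=\lfloor\gamma k\rfloor$ for a fixed rational $\gamma>1$, and let $\epsilon>0$. The factors are*

$$(1-\epsilon)\sqrt{\frac{c}{c-k}}\quad\text{(Frobenius norm)},\qquad (1-\epsilon)\frac{\sqrt n}{\sqrt c-\sqrt k}\quad\text{(spectral norm)}.$$

2. *Let $c=c(k)$ be polynomial-time computable, with $k\le c\le k(\log k)^{O(1)}$, and let $1\le p<2$. The factors are*

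$$\sqrt{1+\frac{k}{20(c-k+1)}}\quad\text{(Frobenius norm)},\qquad \frac{k^{1/2}c^{1/p-1}}{10}\quad\text{(entrywise $\ell_p$ norm)}.$$

The table compares these bounds with known algorithms, omitting lower-order terms.

| Problem | Norm | Hard factor | Achievable factor |
|---|---|---|---|
| CX, $c=k$ | Frobenius | $\sqrt k$ | $\sqrt{k}$ [DR10] |
| CUR | Frobenius | $\sqrt{2k}$ | $\sqrt{2k}$ [CK20] |
| Cross | Frobenius | $k$ | $k$ [CK20] |
| CX, $c=\gamma k$ | Frobenius | $\sqrt{c/(c-k)}$ | the same [GS12] |
| CX, $c=\gamma k\ll n$ | spectral | $\sqrt n/(\sqrt c-\sqrt k)$ | the same [BDM14] |
| CX, $c=k\le n^\delta$ | spectral | $\sqrt n$ | $O(\sqrt{kn})$ [GE96] |
| CX, $c=\tilde O(k)$ | entrywise $\ell_p$ | $\tilde\Omega(k^{1/p-1/2})$ | $\tilde O(k^{1/p-1/2})$ [MW21] |

Exhaustive search takes time $L^{O(k)}$ on inputs of length $L$. Our third result shows that little can be saved.

**Theorem 3.** *Assume the Exponential Time Hypothesis (ETH). For every $\epsilon>0$ and rational $\gamma>1$ there is a $\zeta$ such that no algorithm with running time $L^{O(k/\log^\zeta k)}$ achieves $1-\epsilon$ times the factor in any of the first four rows of the table.*

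### 1.3 Summary of Main Technical Result

Take any matrix $A$ and any approximation $B$ of rank at most $k$. From these and an instance of an NP-hard problem, we build a larger matrix $\hat A$ and an integer $t\ll k$ with two properties.

- If the instance is satisfiable, some $k+t$ columns and rows of $\hat A$ have error about $\|A-B\|$.
- If it is far from satisfiable, $c+t$ columns of $\hat A$ do essentially no better than $c$ columns of $A$.

Thus the ratio $\mathrm{cx}_c(A)/\|A-B\|$ becomes a hardness factor. The construction depends neither on the norm nor on the reason that $A$ is a bad example.

### 1.4 Outline of the Remainder of the Paper

Sections 2 and 3 contain background and related work. Section 4 proves Theorem 1, and Section 5 proves Theorems 2 and 3. Both use the general reduction only through its statement in Section 6.1, and the rest of Section 6 proves that statement. Section 7 lists open problems. Appendix A contains a random matrix estimate.

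## 2 Review of Linear Algebra and Complexity

We write $X_S$ for the columns of $X$ indexed by $S$, $X^+$ for the pseudoinverse, and $\sigma_i(X)$ for the $i$-th largest singular value. The sum of the absolute values of the entries is $|X|_1$, and $|x|_2$ is the Euclidean norm of a vector.

A norm defined on matrices of all sizes is *admissible* if:

- the $1\times1$ matrix $(1)$ has norm one; and
- deleting rows or columns never increases the norm, and preserves it when they are zero.

The Schatten, Ky Fan, entrywise $\ell_p$ and induced $\ell_p\to\ell_q$ norms are admissible. An admissible norm lies between the largest absolute entry and $|X|_1$. Hence, if both dimensions of $X$ are at most $d$,

$$\|X\|_F/d\le\|X\|\le d\|X\|_F. \tag{1}$$

Several of our examples have the form

$$A=\begin{pmatrix}V\\ I_n\end{pmatrix},\qquad B=\begin{pmatrix}V\\0\end{pmatrix},\qquad V\in\mathbb R^{k\times n}. \tag{2}$$

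Here $\|A-B\|_F^2=n$ and $\|A-B\|_2=1$. Let $\Pi_S$ be the orthogonal projection onto the span of $A_S$. The Gram matrix of the residuals of the unselected columns is a Schur complement of $I+V^TV$, namely $I+V_{S^c}^T(I+V_SV_S^T)^{-1}V_{S^c}$. With $\Theta_S=(I+V_SV_S^T)^{-1}(I+VV^T)$, this gives

$$\|A-\Pi_SA\|_F^2=n-|S|-k+\operatorname{tr}\Theta_S,\qquad \|A-\Pi_SA\|_2^2=\lambda_{\max}(\Theta_S), \tag{3}$$

where the second identity requires $|S|<n$.

A *constraint graph* $\Phi$ is a loopless multigraph together with an alphabet $\Sigma$ and, for each edge, a set of allowed pairs of labels. Its value $\mathrm{val}(\Phi)$ is the largest fraction of edges satisfied by a labeling of the vertices. We use the following published results.

**Fact 1.** Consider distinguishing $\mathrm{val}(\Phi)=1$ from $\mathrm{val}(\Phi)\le s_0$.

- (a) For every constant $s_0>0$ this is NP-hard, even with alphabet size and degrees bounded by constants [Raz98, Fei98].
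- (b) For every constant $a$, it is NP-hard with $s_0=(\log\nu)^{-a}$ on instances of size $\nu$ with $|\Sigma|\le\nu$ [DS14].
- (c) Under ETH, for every $s_0>0$ there is a $\zeta$ such that it cannot be done in time $|\Sigma|^{h/\log^\zeta h}$ on instances with $h$ vertices and $O(h)$ edges [BKM25].

**Fact 2** [Hås99, Zuc07]**.** For every $\epsilon\in(0,1/2)$, it is NP-hard to distinguish $\nu$-vertex graphs with clique number $\omega\ge\nu^{1-\epsilon}$ from those with $\omega\le\nu^\epsilon$.

## 3 Relationship with Previous Related Work

### 3.1 Related Work in Numerical Linear Algebra

The strong rank-revealing QR factorization of Gu and Eisenstat [GE96] finds $k$ columns with spectral error $O(\sqrt{kn})\,\sigma_{k+1}(A)$. Goreinov, Tyrtyshnikov and Zamarashkin [GTZ97] conjectured that every real $n\times k$ matrix with orthonormal columns has a $k\times k$ submatrix whose inverse has norm at most $\sqrt n$. The case $k=2$ was recently proved [SP26].

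In the Frobenius norm, Zamarashkin and Osinsky [ZO18] proved that $\mathrm{cross}_k(A)\le(k+1)\|A-A_k\|_F$. Cortinovis and Kressner [CK20] attained this bound deterministically in polynomial time, along with the factor $\sqrt{2k+2}$ for CUR.

### 3.2 Related Work in Theoretical Computer Science

Volume sampling gives the factor $\sqrt{k+1}$, which is optimal against the SVD [DRVW06] and can be attained efficiently [DR10]. Guruswami and Sinop [GS12] extended it to $\sqrt{(c+1)/(c-k+1)}$ with $c$ columns. Boutsidis and Woodruff [BW17] obtained relative-error CUR decompositions with $O(k/\epsilon)$ columns and rows. In the spectral norm, Boutsidis, Drineas and Magdon-Ismail [BDM14] achieve the factor

$$1+\frac{1+\sqrt{n/c}}{1-\sqrt{k/c}} .$$

Lower bounds against the best rank-$k$ approximation appear in [DRVW06, DV06, GS12, BDM14], and for entrywise norms in [SWZ17, MW21]. The matrices that we feed into our reduction are variants of these examples. We claim no novelty for them.

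### 3.3 Work on Hardness of Subset Selection

Çivril [Çiv14] ruled out an approximation scheme for Frobenius-norm column selection under the Unique Games Conjecture. A proof of that conjecture has recently been announced [OAI26], but we do not use it. Shitov [Shi21] proved that exact optimization is NP-complete, and Ipsen and Saibaba [IS25] treat many other selection criteria. Maximizing volume, a different objective, is exponentially hard to approximate [ÇM13].

Strong inapproximability is known when the selection must obey partition constraints [BMPVW25, BX26], and when the target is separate from the dictionary [FKT15]. Neither feature is available here: every column of the target may be selected, and volume sampling limits the possible gap.

We use three ideas from earlier reductions. Encoding label cover by linear cancellation, and decoding a labeling from short lists, go back to Arora, Babai, Stern and Sweedyk [ABSS97]. Section 6.3.4 needs a large gap in the number of simultaneously satisfiable linear equations. Such gaps are known [FR06], and we derive the form that we need from Fact 2.

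## 4 Our Main Hardness Result for Exactly $k$ Columns and Rows

### 4.1 Description of the Instance

For $k\ge3$, let $J$ be the $(k+1)\times(k+1)$ matrix with all entries $1/(k+1)$, and put

$$A=k^2(I-J)+J,\qquad B=k^2(I-J). \tag{4}$$

The singular values of $A$ are $k^2$, repeated $k$ times, and $1$. The matrix $B$ is the product of its first $k$ columns and $(I_k,-\mathbf 1)$. In every Schatten norm, $\|A-B\|=1$.

Let $a_j$ be column $j$ of $A^{-1}=k^{-2}(I-J)+J$. Direct computation gives

$$a_j^TA=e_j^T,\qquad \frac1{k+1}\le|a_j|_2^2\le\frac1k,\qquad |(A^{-1})_{ij}|\le\frac1k. \tag{5}$$

**Lemma 1.** *For the matrix (4), $\mathrm{cx}_k(A)\ge\sqrt k$ in every Schatten norm, and $\mathrm{cur}_{k,k}(A)\ge\sqrt{2k-4}$ in the Frobenius norm.*

*Proof.* Suppose column $j$ is omitted, and let $u=a_j/|a_j|_2$. Then $u^TC=0$, so the error is at least $|u^TA|_2\ge\sqrt k$. If row $i$ is also omitted, let $v=a_i/|a_i|_2$, so that $Rv=0$. By (5), $|u^TAv|\le(k+1)/k\le2$. Therefore

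$$\|A-CUR\|_F^2\ge|u^TA|_2^2+|Av|_2^2-(u^TAv)^2\ge2k-4. \qquad\diamond$$

### 4.2 Statement of the Theorem

**Theorem 4.** *Build $\hat A$ from (4), with $\tau=k^{-2}$, using either Theorem 5 (with $\Gamma=1$) or Theorem 6. Let $K=k+t$. In the YES case, $\mathrm{cross}_K(\hat A)\le1+\tau$ in every Schatten norm. In the NO case,*

$$\mathrm{cx}_K(\hat A)\ge\sqrt k-\tau,\qquad \mathrm{cur}_{K,K}(\hat A)\ge\sqrt{2k-4}-\tau,\qquad \mathrm{cross}_K(\hat A)\ge k-1 .$$

*The first bound holds in every Schatten norm, and the other two in the Frobenius norm.*

*Proof.* The YES case is (7). In the NO case it suffices to consider approximations $Z$ with error at most $k$. Since $k<\sigma_k(A)-\tau$, every such $Z$ descends to $A$ in the sense of Definition 3. The first two bounds now follow from (6) and Lemma 1.

Let $Z$ be a cross approximation with error at most $k$. It uses at most $k$ of the first $k+1$ columns. If it used fewer, its leading block $Z_{11}$ would be within $\tau$ of a matrix of rank less than $k$, and the error would be at least $k^2-\tau$. So it omits exactly one of these columns, say $j$. Likewise it omits exactly one of the first $k+1$ rows, say $i$.

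A cross approximation reproduces its selected rows and columns. Hence $Z_{11}=A-\lambda e_ie_j^T$ for some $\lambda$. Since $a_j$ is orthogonal to the selected columns of $A$, descent gives

$$|1-\lambda(A^{-1})_{ij}|=|a_j^TZ_{11}|_2\le\tau .$$

By (5), the error is at least $|\lambda|\ge k(1-\tau)\ge k-1$. $\diamond$

*Proof of Theorem 1.* For parts 1 and 2, use Theorem 6 with $t\le k^{\delta/2}$. For large $k$, the ratios in Theorem 4 exceed $\sqrt{K-K^\delta}$, $\sqrt{2K-K^\delta}$ and $K-K^\delta$. Fact 2 completes the proof.

For part 3, put $b=k^{\lceil1/\delta\rceil+1}$. Take the pair (2) with $V=b\mathbf 1^T\in\mathbb R^{1\times b}$, and add the direct summand $bI_{k-1}$ to both matrices. Then $B$ has rank $k$ and $\|A-B\|_2=1$.

A choice of $k$ columns either misses a column of $bI_{k-1}$, at cost $b$, or takes at most one column from the other block. In the second case, (3) gives squared error at least $(1+b^3)/(1+b^2)\ge b-1$. Now apply Theorem 5 with $\alpha=\Gamma=1$ and $\tau=k^{-2}$ to Fact 1(a). The resulting matrix has $b+O(k)$ columns, and the ratio is $(1-o(1))\sqrt b$. $\diamond$

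### 4.3 Discussion of the Analysis

In Theorem 4, $\hat A$ contains the submatrix $A\oplus MI_t$ with $M\ge 1$, so $\sigma_{K+1}(\hat A)\ge1$. The hidden cross approximation is therefore within $1+\tau$ of the SVD. The problem stays hard even when the best columns are almost as good as singular vectors.

In the Frobenius norm, the term $k^\delta$ in Theorem 1(1) cannot be replaced by a constant unless P = NP. To see this, guess $j$ columns of an optimal solution and project them out. The residual has a rank-$(k-j)$ approximation with error at most $\mathrm{cx}_k(A)$. Applying [DR10] to it gives the factor $\sqrt{k+1-j}$, at the cost of $n^j$ guesses.

The conjecture of [GTZ97] would give $\sigma_{k+1}(A)\le\mathrm{cx}_k(A)\le\sqrt n\,\sigma_{k+1}(A)$ in the spectral norm. If it holds, Theorem 1(3) gives the exact threshold for estimating the optimal spectral error.

## 5 Our Main Hardness Result with Oversampling

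### 5.1 Description of the Instances

We need two families of examples. The first gives sharp constants and is analyzed in Appendix A.

**Lemma 2.** *Let $\gamma>1$ and $\xi>0$. For every sufficiently large integer $b$ there are an integer $h$ and a matrix $V\in\mathbb Q^{h\times bh}$ with the following property. Let $k$ be a multiple of $h$, and let $A,B$ be direct sums of $k/h$ copies of the pair (2). Then for all $c\le\gamma k$,*

$$\frac{\mathrm{cx}_c(A)}{\|A-B\|}\ge(1-\xi)\cdot\begin{cases}\sqrt{\gamma/(\gamma-1)}&\text{in the Frobenius norm,}\\[2pt] \sqrt b/(\sqrt\gamma-1)&\text{in the spectral norm.}\end{cases}$$

The second family covers every number of columns.

**Lemma 3.** *Given $c\ge k\ge3$, one can construct in time polynomial in $c$ rational matrices $A,B$ with $\operatorname{rank}B\le k$ such that, in the Frobenius norm,*

$$\mathrm{cx}_c(A)^2\ge\Bigl(1+\frac k{15(c-k+1)}\Bigr)\|A-B\|^2 .$$

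*If $k=g^2$ for a prime $g\ge3$ and $c\le g^3/2$, one can instead ensure that, in every entrywise $\ell_p$ norm,*

$$\mathrm{cx}_c(A)\ge\tfrac18k^{1/2}c^{1/p-1}\|A-B\| .$$

*In both cases $\|A-B\|\ge1$.*

*Proof.* Let $r=c-k$. If $r=0$, use (4).

Suppose $1\le r\le k/10$. Take the direct sum of $2r$ pairs (4), with parameters $k_i\ge\lfloor k/2r\rfloor$ that sum to $k$. Then $\|A-B\|_F^2=2r$, and at least $r$ columns must be omitted. One omission from block $i$ costs at least $k_i$ in squared error, by Lemma 1. If $j\ge2$ columns are omitted from it, its singular values show that the cost is at least $(j-1)k_i^4\ge jk_i$. The squared ratio is thus at least

$$\tfrac12\lfloor k/2r\rfloor\ge \frac{k}{5r}\ge1+\frac{k}{10r}.$$

Suppose $r>k/10$. Put $y=c/k$ and $b=\lceil20y^2\rceil$, and take the direct sum of $k$ copies of (2) with $V=b\mathbf 1^T\in\mathbb R^{1\times b}$. By (3), a block with $j$ selected columns has squared error $b-j-1+(1+b^3)/(1+b^2j)$. This is convex and decreasing in $j$. By Jensen's inequality and $y<11r/k$, the squared ratio is at least

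$$1-\frac{y+1}b+\frac1{y+b^{-2}}\ge1+\frac{0.85}y\ge1+\frac k{13r}.$$

For the last claim, let $v_1,\dots,v_n\in\{0,1\}^{g^2}$, with $n=g^3$, be the indicator vectors of the graphs of the polynomials of degree at most two over $\mathbb F_g$. Then $v_i^Tv_i=g$, and $0\le v_i^Tv_j\le2$ for $i\ne j$. Use (2) with $V=g\,(v_1,\dots,v_n)$, so that $\|A-B\|=n^{1/p}$.

Suppose that an unselected column $i$ is approximated with coefficient vector $x$. If $|x|_1\le g/4$, then $v_i^T(v_i-\sum_jx_jv_j)\ge g/2$, so the residual has an entry of size at least $g/2$. Otherwise the identity rows of the residual have $\ell_p$ norm at least $c^{1/p-1}g/4$. At least $n/2$ columns are unselected, and the bound follows. $\diamond$

### 5.2 Proofs of the Theorems

In both proofs we apply Theorem 5 with $\tau=k^{-2}$. The rank parameter of the output is $K=k+t$.

*Proof of Theorem 2.* For part 1, choose small constants $\alpha,\xi$ and put $\Gamma=(1+\alpha)\gamma$. Take $\Phi$ from Fact 1(a), with the soundness that Theorem 5 requires. Its alphabet has constant size. Apply Lemma 2 with $\Gamma$ in place of $\gamma$, with $b$ large compared with $|\Sigma|^2/\xi$, and with $k$ a large enough multiple of $h$.

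A budget of $\lfloor\gamma K\rfloor$ columns of $\hat A$ corresponds to $\lfloor\gamma K\rfloor-t\le\Gamma k$ columns of $A$. By (7) and (8), the ratios in Lemma 2 are therefore hardness factors, up to $1-o(1)$. Moreover, $\hat A$ has at most $(1+\xi)bk$ columns. Taking $\alpha$ and $\xi$ small enough gives both claims.

For part 2, take $\alpha=1/4$ and an instance of size $\nu$ from Fact 1(b). Let $k=\Theta(\nu)$ be the square of a prime, with $k\ge20\nu$. The integer $t$ is determined before $A$ is chosen, so we may apply Lemma 3 with the budget $c(K)-t$. This budget exceeds $k$ by exactly $c(K)-K$. It is at most $\Gamma k$ with $\Gamma=(\log \nu)^{O(1)}$, so Fact 1(b) supplies the required soundness. Finally $K\le5k/4$, so for large $k$ the constants $15$ and $8$ of Lemma 3 give the constants $20$ and $10$ of the theorem. $\diamond$

*Proof of Theorem 3.* Start from Fact 1(c), with $h$ vertices, and take $\alpha$ to be a small constant and $k=\Theta(h)$. Theorem 4 gives the first three ratios. The Frobenius part of Lemma 2 gives the fourth, and it places no restriction on the alphabet.

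The output is computed in time $(h|\Sigma|)^{O(1)}$, so its length is $L\le|\Sigma|^{O(\log h)}$. An algorithm with running time $L^{O(K/\log^{\zeta+2}K)}$ would then decide the instance in time $|\Sigma|^{O(h/\log^{\zeta+1}h)}$. This contradicts Fact 1(c). $\diamond$

## 6 A General Reduction from Bad Examples to Hardness

### 6.1 Description of the Reduction and Theorem

The input includes rational matrices $A\in\mathbb Q^{m\times n}$, $B_1\in\mathbb Q^{m\times k}$ and $B_2\in\mathbb Q^{k\times n}$, and a rational $\tau\in(0,1)$. We write $B=B_1B_2$. The output is an integer $t\ge1$ and a matrix $\hat A$ whose leading $m\times n$ block is $A$. Let $d$ be the larger dimension of $\hat A$, and let $\rho=1+|A|_1$. For an approximation $Z$ to $\hat A$, let $Z_{11}$ be its leading $m\times n$ block.

**Definition 3.** Let $Z=CX$, where $C$ consists of at most $c+t$ columns of $\hat A$, and let $S$ index those among the first $n$. We say that $Z$ *descends to $A$* if

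$$|S|\le c\qquad\text{and}\qquad\|(I-\Pi_S)Z_{11}\|_F\le\frac{\tau}{2d},$$

where $\Pi_S$ projects onto the span of $A_S$. Descent for approximations by rows is defined by transposition.

If $Z=CUR$ descends on both sides, with projections $\Pi$ and $\Pi'$, then $\|Z_{11}-\Pi Z_{11}\Pi'\|_F\le\tau/d$. By (1), in every admissible norm, descent on one side and on both sides respectively imply

$$\|\hat A-Z\|\ge\mathrm{cx}_c(A)-\tau,\qquad\|\hat A-Z\|\ge\mathrm{cur}_{c,r}(A)-\tau. \tag{6}$$

**Theorem 5.** *Let $\alpha\in(0,1]$ be rational, let $\Gamma\ge1$, and let $\Phi$ be a constraint graph with at most $\alpha k/5$ edges. In polynomial time one can compute an integer $t\le\alpha k$, depending only on $\Phi,k,\alpha$, and a matrix $\hat A$ with $n+O(k|\Sigma|^2)$ columns, such that the following hold in every admissible norm.*

*YES: If $\mathrm{val}(\Phi)=1$, then*

$$\mathrm{cross}_{k+t}(\hat A)\le\|A-B\|+\tau. \tag{7}$$

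*NO: Suppose $\mathrm{val}(\Phi)\le(\alpha/5)^5/(64\Gamma^2)$. Then, for $c\le\Gamma k$, every approximation by at most $c+t$ columns or rows with error at most $\rho$ descends to $A$. In particular, for all $c,r\le\Gamma k$,*

$$\mathrm{cx}_{c+t}(\hat A)\ge\mathrm{cx}_c(A)-\tau,\qquad\mathrm{cur}_{c+t,r+t}(\hat A)\ge\mathrm{cur}_{c,r}(A)-\tau. \tag{8}$$

Without oversampling, $t$ can be made much smaller.

**Theorem 6.** *For every $\delta>0$ there is an $\epsilon\in(0,1/2)$ with the following property. From a graph on $\nu$ vertices, $\nu$ large, one can compute integers $k$ and $t$ with $\nu\le k\le\nu^{O(1)}$ and $t\le k^\delta$. Given $A,B_1,B_2,\tau$ for this $k$, one can then compute $\hat A$ in polynomial time so that the following hold.*

*YES: If $\omega\ge\nu^{1-\epsilon}$, then (7) holds in every admissible norm.*

*NO: If $\omega\le\nu^\epsilon$, then every approximation $Z$ by at most $k+t$ columns or rows with $\|\hat A-Z\|_2<\sigma_k(A)-\tau$ descends to $A$.*

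Both theorems use the same construction, which is based on the following object.

**Definition 4.** A *lock* consists of matrices $H\in\mathbb Q^{q\times N}$, $P\in\mathbb Q^{k\times N}$ and $G\in\{0,1\}^{t\times q}$, and a rational number $\kappa\ge\max(1,|H|_1)$.

- A set $S\subseteq[N]$ is a *key* if $|S|=k+t$, the matrix $\binom{P_S}{GH_S}$ is invertible, and $H_S=EGH_S$ for some $E\in\{0,1\}^{q\times t}$.
- A set $S$ is *harmless* if $|Px|_2\le\kappa|Hx|_2$ for every $x$ supported on $S$.

Given a lock, set $d=\max(m,n)+t+N+q$ and

$$M=2d\rho,\qquad\eta=\frac{\tau}{4d^3M\kappa\,(1+|B_1|_1+|B_2|_1)},\qquad T=\begin{pmatrix}\eta^2P\\GH\end{pmatrix},\qquad\Lambda=I_k\oplus MI_t .$$

The output of the reduction is

$$\hat A=\begin{pmatrix}A&0&\eta^2B_1P&0\\0&MI_t&GH&0\\\eta^2P^TB_2&(GH)^T&T^T\Lambda^{-1}T&\eta H^T\\0&0&\eta H&0\end{pmatrix}. \tag{9}$$

Its transpose has the same form, so every statement proved for columns also holds for rows.

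### 6.2 Discussion of the Method

The third block column of (9) contains the column space of $B$, but only at scale $\eta^2$. To use that space, one must cancel the much larger entries $\eta H$ in the last block row. A harmless set cannot do this. A key can, because its $k+t$ columns of $H$ span only $t$ dimensions.

A key spends $t$ extra columns on this cancellation. A competing solution could spend them on $A$ instead, which would destroy examples such as (4). The block $MI_t$ prevents this. Every good solution must devote $t$ columns to that block, and a key covers it with the same $t$ dimensions that it uses for cancellation. This is why the ratio of the example, and the difference $c-k$, are preserved.

### 6.3 Proofs of Theorems 5 and 6

#### 6.3.1 Two lemmas on locks

**Lemma 4.** *Let $H\ne0$ and $P$ be integer matrices, where $H$ has $q$ rows, and let $\kappa=(|H|_1+|P|_1)^{q+1}$. Every submatrix $H'$ of $H$ satisfies $\|H'^+\|_2\le|H|_1^q$. If $\ker H_S\subseteq\ker P_S$, then $S$ is harmless.*

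*Proof.* The product of the squares of the nonzero singular values of $H'$ is a nonzero sum of squared integer minors, so it is at least one. There are at most $q$ such singular values, each at most $|H|_1$. This proves the first claim. The second follows from $P_S=P_SH_S^+H_S$. $\diamond$

**Lemma 5.** *Under the hypotheses of Theorem 5, one can construct in polynomial time a lock with $1\le t\le\alpha k$ and $N,q=O(k|\Sigma|^2)$. In the YES case it has a key. In the NO case every set of at most $2\Gamma k$ columns is harmless.*

*Proof.* Let $\beta=\alpha/5$. Replace $\Phi$ by disjoint copies of itself, so that it has $k+s$ edges with $\beta k\le s\le2\beta k$. This does not change its value. Number the edges $e=1,\dots,k+s$, and put

$$\psi(e)=(1,e,\dots,e^{k+s-1})^T,\qquad D_v=\lfloor\beta\deg v\rfloor,\qquad t=s+\sum_vD_v .$$

Then $t\le2\beta k+2\beta(k+s)\le\alpha k$.

*Construction.* The matrix $H$ has $s$ *check rows*, and a row $(v,a,i)$ for every vertex $v$, label $a$ and $i\in[D_v]$. There are two kinds of columns.

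- For each $(v,a,i)$ there is a *unit column*. It is the corresponding unit vector in $H$ and is zero in $P$. We say that it *uses* $(v,a)$.
- For each edge $e=vw$ and allowed pair $(a,b)$ there is an *edge column*, which has its own serial number $j\ge1$. It has the entry $j^{i-1}$ in each row $(v,a,i)$ and in each row $(w,b,i)$. The first $s$ entries of $\psi(e)$ fill its check rows, and the last $k$ form its column of $P$. Its other entries are zero. It uses $(v,a)$ and $(w,b)$.

The matrix $G$ keeps the check rows and, for each $(v,i)$, sums the rows $(v,a,i)$ over $a$. We take $\kappa$ from Lemma 4.

*YES case.* Fix a satisfying labeling $(a_v)$. Let $S$ consist of the $k+s$ edge columns and the $\sum_vD_v$ unit columns that agree with it. Up to permutations, $\binom{P_S}{GH_S}$ is block triangular. Its diagonal blocks are an identity matrix and the Vandermonde matrix $(\psi(e))_e$, so it is invertible. The only nonzero rows of $H_S$ are the check rows and the rows $(v,a_v,i)$. The matrix $E$ that returns each row of $GH_S$ to this position satisfies $H_S=EGH_S$.

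*NO case.* Let $|S|\le2\Gamma k$. Let $L_v$ be the set of labels $a$ such that more than $D_v$ columns of $S$ use $(v,a)$. Call a column of $S$ *light* if it uses some $(v,a)$ with $a\notin L_v$. Call an edge *active* if $S$ contains one of its columns that is not light. We claim that at most $\beta k$ edges are active.

Each column uses at most two pairs, and $D_v+1>\beta\deg v$. Therefore

$$\sum_{e=vw}(|L_v|+|L_w|)=\sum_v|L_v|\deg v\le\frac{2|S|}\beta\le\frac{4\Gamma k}\beta .$$

With $\ell=8\Gamma/\beta^2$, at most $\beta k/2$ edges have $|L_v|+|L_w|>\ell$. Now give each vertex with $L_v\ne\emptyset$ an independent uniform label from $L_v$. Every remaining active edge is satisfied with probability at least $4/\ell^2$. The number of such edges is thus at most $2k\cdot\mathrm{val}(\Phi)\,\ell^2/4\le\beta k/2$. This proves the claim.

Suppose that $x$ is supported on $S$ and $Hx=0$. If $a\notin L_v$, at most $D_v$ columns of $S$ use $(v,a)$. Their restrictions to the rows $(v,a,\cdot)$ are distinct unit vectors and Vandermonde vectors with distinct positive nodes. These are linearly independent, since every minor of such a Vandermonde matrix is nonzero. Hence $x$ vanishes on all light columns.

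Let $u_e$ be the sum of the coordinates of $x$ on the columns of edge $e$. Then $u$ is supported on the active edges, so it has at most $s$ nonzero entries. The check rows give $\sum_eu_ee^i=0$ for $0\le i<s$, which forces $u=0$. Thus $Px=0$, and Lemma 4 shows that $S$ is harmless. $\diamond$

#### 6.3.2 Proof of the YES case

Let $S$ be a key. Select the columns $S$ of the third block column of (9) and the rows $S$ of the third block row. Define

$$L_1=\begin{pmatrix}(B_1\ \ 0)\\(0\ \ I_t)\\T^T\Lambda^{-1}\\(0\ \ \eta E)\end{pmatrix},$$

and define $L_2$ in the same way with $B_2^T$ in place of $B_1$. Since $H_S=EGH_S$, we have

$$C=L_1T_S,\qquad R=T_S^TL_2^T,\qquad W=T_S^T\Lambda^{-1}T_S .$$

The matrix $T_S$ is invertible, so $CW^{-1}R=L_1\Lambda L_2^T$. Multiplying out gives

$$\hat A-CW^{-1}R=\begin{pmatrix}A-B&0&0&0\\0&0&0&-\eta ME^T\\0&0&0&\eta(H-EGH)^T\\0&-\eta ME&\eta(H-EGH)&-\eta^2MEE^T\end{pmatrix}.$$

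The absolute values of the entries outside the leading block sum to at most

$$\eta\bigl(2Md^2+2(1+d^2)\kappa+Md^3\bigr)\le4\eta d^3M\kappa\le\tau .$$

This proves (7) for any lock that has a key.

#### 6.3.3 Proof of the NO case

Let $Z=\hat AQ$, where $Q$ is supported on the rows corresponding to at most $c+t$ selected columns. Partition $Z$ and $Q$ into blocks conformally with (9). Let $S_1$ and $S_3$ be the selected columns in the first and third block columns. Suppose that $\|\hat A-Z\|\le\rho$, so that $\|\hat A-Z\|_F\le d\rho$ by (1).

The first block column vanishes in the second block row. Hence $Z_{22}$ has rank at most $c+t-|S_1|$. If this were less than $t$, then $\|MI_t-Z_{22}\|_F\ge M>d\rho$. Therefore $|S_1|\le c$.

Next, we have

$$Z_{11}=AQ_{11}+\eta^2B_1PQ_{31},\qquad Z_{41}=\eta HQ_{31}.$$

Block $(4,1)$ of $\hat A$ is zero, so $\eta\|HQ_{31}\|_F\le d\rho$. If $S_3$ is harmless, it follows that

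$$\|(I-\Pi_{S_1})Z_{11}\|_F\le\eta^2|B_1|_1\,\kappa\,\|HQ_{31}\|_F\le\eta\kappa|B_1|_1d\rho\le\frac{\tau}{2d} .$$

Thus, for any lock, an approximation with error at most $\rho$ descends whenever $S_3$ is harmless.

For the lock of Lemma 5 and $c\le\Gamma k$, we have $|S_3|\le c+t\le2\Gamma k$, so $S_3$ is always harmless. Then (8) follows from (6) for approximations with error at most $\rho$. For the others it is immediate, because $\mathrm{cx}_c(A)\le\mathrm{cur}_{c,r}(A)\le\|A\|<\rho$. This completes the proof of Theorem 5. $\diamond$

#### 6.3.4 Modifications for Theorem 6

With exactly $k+t$ columns, losing even one dimension is costly. It therefore suffices to build a lock in which every set is harmless or wastes a dimension.

*A system of equations.* Fix a large integer $a\ge10$ and put $\epsilon=4/a$. Introduce a real variable $z_i$ for each nonadjacent pair of vertices, where $i=1,\dots,w$ and $w\le\nu^2/2$. One vertex of pair $i$ *prescribes* $z_i=0$, and the other prescribes $z_i=1$.

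Number by $p=1,2,\dots$ all ordered $a$-tuples of vertices whose distinct entries form a clique. The vertices of tuple $p$ prescribe consistent values $b_{p,i}$ on some set $I_p$ of variables. Associate with the tuple the equation

$$\sum_{i\in I_p}\nu^{2pi}(z_i-b_{p,i})=0. \tag{10}$$

If $\omega\ge\nu^{1-\epsilon}$, some $z\in\{0,1\}^w$ satisfies at least $\nu^{a-4}$ of these equations. We claim that if $\omega\le\nu^\epsilon$, every real $z$ satisfies at most $s:=2\nu^4$ of them.

The vertices whose prescriptions all hold at $z$ form a clique. So at most $\omega^a\le\nu^4$ equations have all their terms zero. In any other satisfied equation, the two terms of largest absolute value, indexed by $i\ne j$, are nonzero and obey

$$1\le\nu^{2p(i-j)}\frac{|z_i-b_{p,i}|}{|z_j-b_{p,j}|}\le w<\nu^2 .$$

For fixed $i,j$ and fixed values of the two bits, this holds for at most one $p$. There are thus at most $4w^2\le\nu^4$ such equations, which proves the claim.

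*The lock.* Put $k=\nu^{a-4}-s$, $t=w+s$ and $q=t+1$. For $a$ large enough, $t\le k^\delta$. We first define integer matrices $H_0$ and $P_0$. They have one column for each equation (10), and one for each of the equations $z_i=0$ and $z_i=1$.

For an equation $y^Tz=y_0$, the first $w$ rows of $H_0$ hold $y$ and the last row holds $y_0$. The other $s$ rows are check rows. For tuple $p$, the check rows hold the first $s$ entries of $(1,p,\dots,p^{s+k-1})$, and $P_0$ holds the last $k$. For the equations $z_i=0$ and $z_i=1$, these entries are zero. Let $G=(I_t\ \ 0)$.

Take $\kappa$ from Lemma 4 applied to $H_0,P_0$. This determines $\eta$. Now obtain $H$ and $P$ by multiplying the check rows of $H_0$, and all of $P_0$, by $\eta^2/\kappa\le1$. We keep the same $\kappa$, so $\eta$ is unchanged.

*YES case.* Choose $s+k$ tuple equations satisfied by some $z\in\{0,1\}^w$, together with the $w$ equations that state the coordinates of $z$. As in Lemma 5, $\binom{P_S}{GH_S}$ is block triangular and invertible. The last row of $H_S$ is $z^T$ times its first $w$ rows, which gives a zero-one matrix $E$. So $S$ is a key, and Section 6.3.2 applies.

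*NO case.* Let $Z$ use at most $k+t$ columns, with $\|\hat A-Z\|_2<\sigma_k(A)-\tau\le\rho$.

Suppose first that $S_3$ contains at most $s$ tuple equations. The check rows force every vector in $\ker(H_0)_{S_3}$ to vanish on the tuple columns, so it lies in $\ker(P_0)_{S_3}$. By Lemma 4, every $x$ supported on $S_3$ satisfies

$$|Px|_2=\frac{\eta^2}\kappa|P_0x|_2\le\eta^2|H_0x|_2\le\kappa|Hx|_2 .$$

Thus $S_3$ is harmless, and $Z$ descends by Section 6.3.3.

Suppose instead that $S_3$ contains more than $s$ tuple equations. They are inconsistent, so some combination $x$ of them is the equation $0=1$. By Lemma 4 we may take $|x|_2\le|H_0|_1^q$. The last coordinate of $Hx$ is then $1$, and $|Px|_2+|GHx|_2\le\eta^2$.

Let $f$ be the combination of the third block column of $\hat A$ with coefficients $x/\eta$. It lies in the span of the selected columns, and its last coordinate is $1$. Its part in the first two block rows has length at most $\eta(1+|B_1|_1)$.

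Let $g^T$ be the last row of $Z$, and put $Z'=Z-fg^T$. The columns of $Z'$ lie in the selected span and have last coordinate zero, so $\operatorname{rank}Z'\le k+t-1$. The last row of $\hat A$ vanishes on the first two block columns, so the corresponding part of $g$ has length at most $d\rho$. Hence, on the first two block rows and columns, $Z$ and $Z'$ differ in norm by at most $\eta(1+|B_1|_1)d\rho\le\tau$. Since $M\ge\sigma_1(A)$,

$$\|\hat A-Z\|_2\ge\sigma_{k+t}(A\oplus MI_t)-\tau=\sigma_k(A)-\tau .$$

This contradiction completes the proof of Theorem 6. $\diamond$

#### 6.3.5 Modifications for small entries

The entries of $\hat A$ have polynomially many bits. For constant $\alpha$ and $\Gamma$, and the instances of Fact 1(a), we can make $\kappa$ itself polynomially bounded.

Explicit lossless expanders [CRVW02] give constants $d_0$ and $\beta'>0$ and an $s\times(k+s)$ adjacency matrix $\Psi_0$ with $d_0$ ones per column, in which any $j\le\beta'k$ columns meet at least $7d_0j/8$ rows. By [BGIKS08], $|\Psi_0u|_1\ge\frac34d_0|u|_1$ whenever $u$ has at most $\beta'k$ nonzero entries.

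Choose $j\in\{0,\dots,s\}$ so that the leading $s\times s$ block of $\Psi=4s\Psi_0+j(I_s\ \ 0)$ is invertible. This is possible because its determinant is a monic polynomial of degree $s$ in $j$. Then $|\Psi u|_1\ge|u|_1$ for the same vectors $u$. In Lemma 5, replace $\psi(e)$ by column $e$ of the invertible matrix $\binom{\Psi}{0\ \ I_k}$. The YES case is unchanged.

In the NO case, take $\ell$ to be a larger constant and $\mathrm{val}(\Phi)$ a smaller one. The same count then leaves at most $\beta'k$ active edges. Let $x$ be any vector supported on $S$. Since $D_v=O(1)$, Cramer's rule bounds each light coordinate of $x$ by $k^{O(1)}|Hx|_2$. Write $u=u'+u''$, where $u''$ is the contribution of the light columns. Then $u'$ is supported on the active edges, and

$$|u'|_1\le|\Psi u'|_1\le|\Psi u|_1+|\Psi u''|_1\le k^{O(1)}|Hx|_2 .$$

So $|Px|_2\le k^{O(1)}|Hx|_2$, and we may take $\kappa=k^{O(1)}$.

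After clearing denominators, it follows that $1-\epsilon$ times each factor in the first six rows of the table is NP-hard even for integer matrices with polynomially bounded entries.

## 7 Conclusion

We have shown that lower bounds for column and row selection against the best low-rank approximation become computational lower bounds against the best selection. This determines the approximability of CX, CUR and cross approximation in the Frobenius norm up to lower-order terms, as well as the number of columns needed for relative error. Several questions remain open.

- Does Theorem 2(2) extend to polynomial oversampling? By Theorem 5, label cover with polynomially small soundness would give an extension to $c=k^{1+\Omega(1)}$.
- What is the spectral-norm threshold for exactly $k$ columns? Our bound and that of [GE96] differ by a factor of order $\sqrt k$.
- What is the sharp constant in the Frobenius norm when $c-k$ is positive but $o(k)$?
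- Can the thresholds be beaten on matrices whose condition number grows slowly?

## Appendix A Proof of Lemma 2

Fix a small $\xi'>0$. Let $b>2\gamma$ be large enough that $(\sqrt b-1)^2>(1-\xi')b$ and $(\gamma+1)/b<\xi'$. Let $V$ be an $h\times bh$ standard Gaussian matrix, and let $h\to\infty$.

We use two classical facts [BS10]. First, $\lambda_{\min}(VV^T)/h\to(\sqrt b-1)^2$ in probability. Second, for $|S|=\lceil yh\rceil$, the expected spectral distribution of $V_SV_S^T/h$ converges to the Marchenko–Pastur law $\mu_y$. For $y>1$, its support begins at $(\sqrt y-1)^2$ and $\int x^{-1}d\mu_y=1/(y-1)$. For $y\le1$ this integral is infinite.

Let $f$ be bounded, with $x\mapsto f(x^2)$ Lipschitz. By the Hoffman–Wielandt inequality for singular values, $h^{-1}\operatorname{tr}f(V_SV_S^T/h)$ is an $O(1/h)$-Lipschitz function of $V$ in the Frobenius norm. Gaussian concentration bounds the probability of any fixed deviation from its mean by $e^{-\Omega(h^2)}$. There are only $2^{bh}$ sets $S$. Hence, for fixed $y$ and $f$,

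$$\max_{|S|=\lceil yh\rceil}\Bigl|\frac1h\operatorname{tr}f(V_SV_S^T/h)-\int f\,d\mu_y\Bigr|\to0\quad\text{in probability.} \tag{11}$$

Let $\ell(y)=(2\gamma-1-y)/(\gamma-1)^2$ be the tangent to $1/(y-1)$ at $\gamma$. We claim that, with probability tending to one:

1. $\lambda_{\min}(VV^T)>(1-\xi')bh$;
2. $\operatorname{tr}(I+V_SV_S^T)^{-1}>\ell(|S|/h)-\xi'$ for every $S$;
3. $\lambda_{\min}(I+V_SV_S^T)<(1+\xi')(\sqrt\gamma-1)^2h$ whenever $|S|\le\gamma h$.

Property 1 follows from the first fact.

Property 2 is trivial when $|S|>2\gamma h$, since $\ell$ is then negative. Choose a finite grid in $(0,2\gamma]$, containing $2\gamma$, so that rounding up to the grid changes $\ell$ by less than $\xi'/3$. By convexity and monotone convergence, there is a $\lambda>0$ with $\int(x+\lambda)^{-1}d\mu_y>\ell(y)-\xi'/3$ at every grid point. Enlarge $S$ to the next grid size, which can only decrease the trace. Then apply (11) with $f(x)=1/(x+\lambda)$, using $1/h\le\lambda$.

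For property 3, enlarge $S$ to size $\lceil\gamma h\rceil$. Apply (11) with $f(x)=\max(0,x_0-x)$, where $x_0=(1+\xi'/2)(\sqrt\gamma-1)^2$. Its integral is positive, so $V_SV_S^T$ has an eigenvalue below $x_0h$.

Fix $h$ and $V$ with these properties. They are finitely many strict inequalities, so we may take $V$ rational. This matrix has constant size and is built into the reduction, which is therefore deterministic.

By (3) and properties 1 and 2, a block with selected set $S$ has squared Frobenius error at least

$$bh-|S|-h+(1-\xi')\,bh\,\bigl(\ell(|S|/h)-\xi'\bigr).$$

This is affine and decreasing in $|S|$, and the average of $|S|$ over the blocks is at most $\gamma h$. Summing over the blocks and dividing by $\|A-B\|_F^2=bk$ gives a squared ratio of at least

$$1-\xi'+(1-\xi')\Bigl(\frac1{\gamma-1}-\xi'\Bigr).$$

For the spectral norm, some block has $|S|\le\gamma h$. By (3) and properties 1 and 3, its squared error is at least

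$$\frac{(1-\xi')\,b}{(1+\xi')(\sqrt\gamma-1)^2}.$$

Taking $\xi'$ small enough proves both bounds. $\diamond$
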